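\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\mathfrak{tr}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\title[Iterative Logarithms and the Field of Norms]{Iterative Logarithms in
Characteristic $p$, and Lifts of the Field of Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Galois action on the field of norms of any totally ramified $p$-adic Lie
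extension of dimension one is shown to lift to characteristic zero, together with a
Frobenius. This answers a question of Berger for all such extensions, including the
anticyclotomic one. Over the Witt vectors, with a lift of the $p$th power map, no
other extension lifts. The proofs rest on logarithms of iteration matrices and on
Julia's equation.
\end{abstract}

\maketitle

\noindent
Fontaine's theory of $(\varphi,\Gamma)$-modules \cite{Fontaine} starts from the fact
that the substitutions
\begin{equation}\label{eq:cyc}\tag{C}
T\mapsto (1+T)^p-1,\qquad\qquad T\mapsto (1+T)^a-1\quad (a\in\Z_p^\times)
\end{equation}
commute. Modulo $p$, the first is the Frobenius map, and the others give the Galois
action on the field of norms of the cyclotomic extension of $\Q_p$. Every totally
ramified $p$-adic Lie extension $K_\infty/K$ has a field of norms $k(\!(z)\!)$ with
an action of its Galois group $\Gamma$. Berger \cite{Berger} asked when this action
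can be lifted to characteristic zero together with a Frobenius $\varphi$, as in
\eqref{eq:cyc}. The case which led him to the question was the anticyclotomic
extension of $\Q_{p^2}$.

Lubin--Tate extensions, and their compositums with finite extensions, provide the
standard examples of lifts. Results in the other direction assume that $\varphi(T)$
is a power series. Under this hypothesis Berger showed that $\Gamma$ is abelian and
has an injective character with non-negative Hodge--Tate weights, which excludes the
anticyclotomic extension. Poyeton \cite{Poyeton1} then showed that such lifts come
from relative Lubin--Tate groups; see also \cite{CD}. The question itself allows
$\varphi(T)$ to be a Laurent series, and in this generality we prove the following.
\begin{quote}
{\it If $\Gamma$ has dimension one, then its action lifts, over every coefficient
ring and in essentially one way. With Fontaine's coefficients, that is, over $W(k)$
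with $\varphi$ lifting the $p$th power map, it lifts in no other case.}
\end{quote}
Thus each totally ramified $\Z_p$-extension has its own theory of
$(\varphi,\Gamma)$-modules in one variable. The lifts we obtain are moreover
overconvergent. Overconvergent lifts were studied in the preprint \cite{Poyeton2},
in connection with a conjecture of Kedlaya. In the version known to us, that
preprint asserts that the anticyclotomic extension has none. This is incompatible
with our Theorem~\ref{thm:oc}, and at the end of the paper we describe an
independent check of this case. For $\dim\Gamma\geq 2$ and coefficients other than
Fontaine's, we do not settle Berger's question.

Our method comes from Aschenbrenner's paper \cite{Asch}. There it is shown, in
characteristic zero and following Jabotinsky and Schippers, that the logarithm of
the iteration matrix of a power series $f$ is the matrix of a derivation
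$f_*\frac{d}{dz}$. The {\it iterative logarithm}\/ $f_*$ solves Julia's equation
$f_*\circ f=f'f_*$. In characteristic $p$ the logarithmic series is not available,
but its first term is, and for $f$ close to the identity that term is still
approximately a derivation. Everything depends on the $p$th power of this
derivation. When it is not too small, the obstructions to lifting vanish.
Conversely, the derivative of a Frobenius lift solves the $(p-1)$st power of Julia's
equation, and this prevents the $p$th power from being too small.

The question and our results are formulated in Section~\ref{sec:question}.
Section~\ref{sec:matrices} treats iteration matrices in characteristic $p$, and
Section~\ref{sec:itlog} the iterative logarithm. We construct the lifts in
Section~\ref{sec:lifting}, estimate them in Section~\ref{sec:oc}, and return to the
field of norms in Section~\ref{sec:proof}.

\subsubsection*{Notations and conventions}
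Throughout, $k$ is a perfect field of characteristic $p>0$, and $F=k(\!(z)\!)$, with
its valuation $\ord$. We write $\partial x=x'=dx/dz$. Thus $\partial^p=0$, and the
kernel of $\partial$ is the subfield $F^p$ of $p$th powers. By $O(z^m)$ we mean an
element of order at least $m$. An {\it automorphism}\/ of $F$ is a map
$g\colon x\mapsto x(f)$, where $f=g(z)\in F$ has order $1$. We put
$i(g):=\ord(g(z)-z)-1$, a number which is invariant under conjugation.

\section{The Question of Berger}\label{sec:question}

\noindent
We begin by describing the rings to which we lift.

\subsection*{Lifts}
A {\bf coefficient ring} consists of a complete discrete valuation ring $\cO$ of
characteristic zero with residue field $k$, a uniformizer $\varpi$, a power $Q>1$ of
$p$, and an automorphism $a\mapsto a^\varphi$ of $\cO$ which fixes $\varpi$ and
induces the $Q$th power map on $k$. There are two main examples.
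\begin{itemize}
\item {\it Fontaine's coefficients}\/: $\cO=W(k)$ and $\varpi=Q=p$.
\item {\it Berger's coefficients}\/: $k=\F_q$, $\cO=\cO_E$ for a finite extension
$E$ of $\Q_p$ with residue field $k$, $Q=q$, and $a^\varphi=a$.
\end{itemize}
Let $A$ be the $\varpi$-adic completion of $\cO[[T]][1/T]$, and identify
$A/\varpi A$ with $F$ by $T\mapsto z$. We give each
$A/\varpi^nA=(\cO/\varpi^n)(\!(T)\!)$ its $T$-adic topology, and $A$ the inverse
limit topology. For $x=\sum x_jT^j\in A$ put $x^\varphi:=\sum x_j^\varphi T^j$. If
the reduction of $Y\in A$ has finite positive order, then $x(Y):=\sum x_jY^j$
converges. For $a\in F$ let $\{a\}\in A$ be obtained by replacing each coefficient
of $a$ with its Teichm\"uller representative.

A {\bf Frobenius lift} is a map $\varphi\colon x\mapsto x^\varphi(P)$ with
$P\equiv T^Q\bmod\varpi$. A {\bf lift} of an automorphism $g$ of $F$ is a map
$x\mapsto x(G)$, where $G$ reduces to $g(z)$; it is an automorphism of $A$. A
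{\bf lift of a group} $\Gamma$ of automorphisms of $F$ is a Frobenius lift
$\varphi$ together with an action of $\Gamma$ on $A$, by lifts of its elements,
which commutes with $\varphi$. Lifts modulo $\varpi^n$ are defined in the same way.

\subsection*{The field of norms}
Let $K$ be a complete discretely valued field of characteristic zero with residue
field $k$ and absolute ramification index $e_K$. Let $K_\infty/K$ be an infinite,
totally ramified Galois extension with group $\Gamma$. We assume that it is
arithmetically profinite, meaning that the upper ramification groups $\Gamma^u$ are
open. We use two known facts.
\begin{enumerate}
\item[(N1)] (Wintenberger \cite[\S2 and Corollaire~3.3.4]{Win}.) The field of norms
of $K_\infty/K$ is isomorphic to $F$, and $\Gamma$ acts faithfully on it. With
$\Gamma_x:=\{g\in\Gamma:i(g)\geq x\}$ and $\psi(u):=\int_0^u[\Gamma:\Gamma^v]\,dv$,
we have $\Gamma_{\psi(u)}=\Gamma^u$ for $u\geq0$.
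\item[(N2)] (Sen \cite{Sen}.) Totally ramified $p$-adic Lie extensions are
arithmetically profinite. If $N\cong\Z_p$ is an open normal subgroup of $\Gamma$,
then there is a constant $C$ with
$\Gamma^{ne_K+C}\subseteq N^{p^n}\subseteq\Gamma^{ne_K-C}$ for all large $n$.
\end{enumerate}
By (N1), the $\Gamma_x$ form a basis of open neighborhoods of $1$. The substitution
$x=\psi(u)$ shows that
\begin{equation}\label{eq:apf}
\int_0^\infty\frac{dx}{[\Gamma:\Gamma_x]}=\infty.
\end{equation}

\begin{question}[Berger \cite{Berger}]
For which extensions $K_\infty/K$ does $\Gamma$ have a lift?
\end{question}

Here are our results.

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $\Gamma$ has an open subgroup isomorphic to $\Z_p$;
\item $\Gamma$ has a lift over every coefficient ring;
\item $\Gamma$ has a lift with Fontaine's coefficients;
\item $\Gamma$ has a lift modulo $p^2$ with Fontaine's coefficients.
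\end{enumerate}
If these conditions hold, then any two lifts over the same coefficient ring are
conjugate by a unique lift of the identity of $F$, and the map $g\mapsto g(T)$ from
$\Gamma$ to $A$ is continuous.
\end{theorem}

For $s>0$ and $x=\sum x_jT^j\in A$ put
$v_s(x):=\inf_j\big(s\operatorname{val}(x_j)+j\big)$, where
$\operatorname{val}(\varpi)=1$. One calls $x$ {\bf overconvergent} if
$v_s(x)>-\infty$ for some $s$.

\begin{theorem}\label{thm:oc}
Suppose $\Gamma$ has an open subgroup isomorphic to $\Z_p$. Then over every
coefficient ring there is a lift of $\Gamma$ for which $\varphi(T)$ and all the
$g(T)$, $g\in\Gamma$, are overconvergent.
\end{theorem}

For the construction of lifts we retain only one property of $\Gamma$.

\begin{definition}
An automorphism $\tau$ of $F$ is {\bf slow} if $1\leq i(\tau)<\infty$ and
$i(\tau^p)<(p+1)\,i(\tau)$.
\end{definition}

\begin{lemma}\label{lem:slow exists}
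If $\Gamma$ has an open subgroup isomorphic to $\Z_p$, then it has an abelian normal
subgroup containing a slow element.
\end{lemma}
\begin{proof}
Intersecting the conjugates of the given subgroup with $\Gamma_1$, we obtain an open
normal subgroup $N\cong\Z_p$ contained in $\Gamma_1$. Let $\sigma$ be a topological
generator of $N$. By (N2) we have $[\Gamma:\Gamma^v]=O(p^{v/e_K})$, and
$\sigma^{p^n}\notin\Gamma^{(n+1)e_K+C}$ for large $n$. Hence (N1) gives
$$i(\sigma^{p^n})<\psi\big((n+1)e_K+C\big)=O(p^n).$$
If no $\sigma^{p^n}$ were slow, we would have $i(\sigma^{p^n})\geq(p+1)^n$ for all
$n$.
\end{proof}

\section{Iteration Matrices in Characteristic $p$}\label{sec:matrices}

\noindent
For $m\in\Z$, let $\tr^m$ be the set of $k$-linear maps $L\colon F\to F$ such that
$\ord Lx\geq\ord x+m$ for all $x$. We have $\tr^m\tr^n\subseteq\tr^{m+n}$. With
respect to the monomials $z^j$, these maps are triangular matrices, filtered as in
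\cite[Section~2]{Asch} but indexed by $\Z$. The matrix of an automorphism $g$ is the
iteration matrix of $g(z)$, and the matrix of a derivation $y\partial$ is the
infinitesimal iteration matrix of $y$.

\subsection*{The first term of the logarithm}
In this section $\tau$ is an automorphism with $1\leq i:=i(\tau)<\infty$. We put
$$f:=\tau(z),\qquad y:=f-z,\qquad \delta:=y\partial\in\tr^i.$$
For all $j\in\Z$ we have $\tau(z^j)=z^j(1+y/z)^j=z^j+jyz^{j-1}+O(z^{j+2i})$. Hence
\begin{equation}\label{eq:log}
\tau-1\equiv\delta\bmod\tr^{2i}.
\end{equation}
This is our substitute for the identity $\log[f]=\langle f_*\rangle$ of \cite{Asch}.
We combine it with the classical formula of Hochschild and Deligne for the $p$th
power of a derivation (cf.~\cite[\S5]{Katz1}), whose proof we recall.

\begin{lemma}\label{lem:pth power}
Put $\kappa:=-\partial^{p-1}(y^{p-1})\in F^p$. Then $\delta^p=\kappa\delta$, and
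$\delta^{p-1}$ acts on $F/F^p$ as multiplication by $\kappa$.
\end{lemma}
\begin{proof}
The map $\delta^p$ is a continuous derivation, so $\delta^p=\kappa_1\delta$ for some
$\kappa_1\in F$. It commutes with $\delta$, so $\delta\kappa_1=0$. Hence
$\delta^{p-1}-\kappa_1$ takes its values in $\ker\delta=F^p$, and it vanishes on
$\delta F$. The map $x\mapsto\partial^{p-1}(y^{p-1}x)$ has these two properties as
well. Both maps are $F^p$-linear, and $\delta F$ has codimension one over $F^p$, so
they are proportional. Both are differential operators with leading term
$y^{p-1}\partial^{p-1}$, and $1,\partial,\dots,\partial^{p-1}$ are linearly
independent over $F$. So the two maps are equal. Evaluation at $1$ gives
$\kappa_1=\kappa$.
\end{proof}

\begin{lemma}\label{lem:slow}
We have $\tau^p(z)-z=\kappa y+O(z^{(p+1)i+1})$. In particular, $\tau$ is slow if and
only if $\ord\kappa<pi$.
\end{lemma}
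\begin{proof}
By \eqref{eq:log} we have $\tau^p-1=(\tau-1)^p\equiv\delta^p\bmod\tr^{(p+1)i}$.
Apply this to $z$, and note that $\ord y=i+1$.
\end{proof}

Inequalities of the kind which defines slow automorphisms appear in the work of
Keating \cite{Keating} and of Laubie and Sa\"{\i}ne \cite{LS} on the sequence
$i(\tau^{p^n})$.

\subsection*{Inverting $\tau-1$}
The next proposition is modeled on Tate's estimates for $\Z_p$-extensions
\cite{Tate}, and on the invertibility of $\gamma-1$ on the kernel of the operator
$\psi$ in the cyclotomic theory \cite{CC}. We give $F/F^p$ the quotient valuation.
It is complete, being identified with the space of series all of whose exponents are
prime to $p$.

\begin{prop}\label{prop:invert}
Suppose $\tau$ is slow, and let $u\in F^p$ satisfy $\ord(u-1)\geq2i$. Then
$x\mapsto\tau(x)-ux$ is bijective on $F/F^p$, and its inverse lowers valuations by
less than $2i$.
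\end{prop}
\begin{proof}
By \eqref{eq:log} we have $\tau-u=\delta+\varepsilon$ with
$\varepsilon\in\tr^{2i}$. Both $\tau-u$ and $\delta$ preserve $F^p$, hence so does
$\varepsilon$. By Lemmas~\ref{lem:pth power} and~\ref{lem:slow}, $\delta$ is
bijective on $F/F^p$, with inverse $\kappa^{-1}\delta^{p-2}$. This inverse changes
valuations by at least
$$(p-2)i-\ord\kappa>-2i.$$
So $\delta^{-1}\varepsilon$ raises valuations by at least $1$, and
$\sum_{n\geq0}(-\delta^{-1}\varepsilon)^n\delta^{-1}$ is the required inverse.
\end{proof}

\begin{cor}\label{cor:invert}
Suppose $\tau$ is slow. Let $Q>1$ be a power of $p$, and put $c:=2iQ$ and
$\Theta(b):=\tau(b)-(f')^Qb$ for $b\in F$.
\begin{enumerate}
\item If $\Theta(b)\in F^Q$, then $b\in F^Q$.
\item For each $e\in F$ there are $a,b\in F$ with $\Theta(b)-a^Q=e$ and
$$\ord b\geq\ord e-c,\qquad Q\ord a\geq\ord e-c.$$
\end{enumerate}
\end{cor}
\begin{proof}
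For $p^j<Q$ we have $\Theta(x^{p^j})=(\tau(x)-u_jx)^{p^j}$, where
$u_j:=(f')^{Q/p^j}$ lies in $F^p$ and $\ord(u_j-1)\geq pi\geq2i$. By the
proposition, $\Theta$ is bijective on $F^{p^j}/F^{p^{j+1}}$, and its inverse lowers
valuations by less than $2ip^j$. Injectivity on these quotients gives (1). For (2),
solve $\Theta(b)\equiv e$ successively modulo $F^p,F^{p^2},\dots,F^Q$. As $\Theta$
does not lower valuations, the total loss is at most $2i(1+p+\dots+Q/p)\leq c$.
Finally, define $a$ by $a^Q=\Theta(b)-e$.
\end{proof}

\section{The Iterative Logarithm}\label{sec:itlog}

\noindent
In this section we work with Fontaine's coefficients. If $f_*$ solves Julia's
equation for $f$, then $w=f_*^{p-1}$ satisfies
\begin{equation}\label{eq:Julia}
w\circ f=(f')^{p-1}\,w.
\end{equation}
A Frobenius lift produces a solution of this equation. We obtain it by dividing the
differential of the lift by $p$, as in \cite{DI}.

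\begin{lemma}\label{lem:Julia}
Suppose a group $\Gamma$ of automorphisms of $F$ has a lift modulo $p^2$. Then there
is $w\in F$ with $\partial^{p-1}w=-1$ which satisfies \eqref{eq:Julia} with $f=g(z)$
for every $g\in\Gamma$.
\end{lemma}
\begin{proof}
Write $P=\varphi(T)=T^p+pU$, and let $w$ be the reduction of $T^{p-1}+U'$. Then $P'$
corresponds to $w$ under the isomorphism $pA/p^2A\cong F$, and
$\partial^{p-1}w=(p-1)!=-1$. With $G=g(T)$, the commutation relation reads
$P(G)=G^\varphi(P)$. Differentiating and dividing by $p$, we get
$(w\circ f)\,f'=(f')^p\,w$.
\end{proof}

The coefficient of $z^{p-1}$ in such a $w$ is $1$. Hence
$$r:=p-1-\ord w$$
is a non-negative integer.

\begin{prop}\label{prop:itlog}
Let $w$ and $r$ be as above. Let $\tau$ be an automorphism with
$r<i:=i(\tau)<\infty$ such that \eqref{eq:Julia} holds for $f=\tau(z)$. Then, in the
notation of Section~\ref{sec:matrices},
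\begin{equation}\label{eq:limit}
y^{p-1}/\kappa=w\,\big(1+O(z^{i-r})\big).
\end{equation}
Moreover $\tau^p(z)-z=(y^p/w)(1+O(z))$, and so $i(\tau^p)=pi+r$.
\end{prop}
\begin{proof}
By \eqref{eq:log} we have $w\circ f=w+yw'+O(z^{\ord w+2i})$. Also
$(f')^{p-1}=1-y'+O(z^{2i})$. Thus \eqref{eq:Julia} gives
$$\ord\,(yw)'\geq\ord w+2i=\ord(yw)+i-1.$$
Let $x\in F^p$ be the sum of those terms of $yw$ whose exponents are divisible by
$p$. The inequality shows that $yw=x(1+O(z^i))$, and therefore
$$y^{p-1}=\frac{y^p}{x}\,w\,\big(1+O(z^i)\big).$$
Apply $-\partial^{p-1}$, which is $F^p$-linear, sends $w$ to $1$, and lowers
valuations by at most $p-1$. This gives $\kappa=(y^p/x)(1+O(z^{i-r}))$, and
\eqref{eq:limit} follows. In particular
$$\ord\kappa=(p-1)(i+1)-\ord w=(p-1)i+r<pi.$$
The last assertion now follows from Lemma~\ref{lem:slow}.
\end{proof}

By \eqref{eq:limit}, suitably normalized first terms of the logarithms of
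$\tau,\tau^p,\tau^{p^2},\dots$ converge to $w^{1/(p-1)}\partial$. So $w^{1/(p-1)}$,
which is determined up to a factor in $\F_p^\times$, plays the role of the iterative
logarithm.

\begin{example}
For the lift \eqref{eq:cyc} we find $w=(1+z)^{p-1}$ and $r=p-1$. On the other hand,
the group generated by $z\mapsto z+z^p$ has no lift modulo $p^2$. Indeed, here
$f'=1$, so \eqref{eq:Julia} says that $w$ is invariant. As $f$ has infinite order,
this forces $w\in k$, contradicting $\partial^{p-1}w=-1$.
\end{example}

\section{Lifting Slow Automorphisms}\label{sec:lifting}

\noindent
From now on the coefficient ring is arbitrary. The goal of this section is the
following theorem.

\begin{theorem}\label{thm:lift}
Let $\Gamma$ be a group of automorphisms of $F$ with an abelian normal subgroup
containing a slow element. Then $\Gamma$ has a lift, and any two lifts are conjugate
by a unique lift of the identity.
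\end{theorem}

We first see how the commutation relation responds to a perturbation. Let
$P\equiv T^Q\bmod\varpi$, and let $G$ reduce to $f=g(z)$ for an automorphism $g$.
The corresponding Frobenius lift and lift of $g$ commute if and only if
$$D(P,G):=G^\varphi(P)-P(G)$$
vanishes. In any case $D(P,G)\equiv0\bmod\varpi$, since both terms reduce to $f^Q$.
For $n\geq1$ and $a,b\in F$ we have
\begin{equation}\label{eq:first order}
D\big(P+\varpi^n\{b\},\,G+\varpi^n\{a\}\big)\equiv
D(P,G)+\varpi^n\big\{a^Q+(f')^Qb-g(b)\big\}\bmod\varpi^{n+1}.
\end{equation}
This follows from Taylor's formula, because $P'\equiv0\bmod\varpi$, and because
$x^\varphi(P)$ reduces to the $Q$th power of the reduction of $x$.

\begin{lemma}\label{lem:unique}
Fix a Frobenius lift $\varphi$. Two lifts of $g$ which commute with $\varphi$ modulo
$\varpi^n$ are congruent modulo $\varpi^n$.
\end{lemma}
\begin{proof}
Suppose their values at $T$ differ by $\varpi^j\{a\}$ modulo $\varpi^{j+1}$, where
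$1\leq j<n$. Then \eqref{eq:first order} with $b=0$ gives $a^Q=0$.
\end{proof}

A {\bf lifted pair} for $\tau$ is a Frobenius lift together with a lift of $\tau$
which commutes with it.

\begin{prop}\label{prop:pair}
Let $\tau$ be slow. Then $\tau$ has a lifted pair, and any two lifted pairs for
$\tau$ are conjugate by a lift of the identity.
\end{prop}
\begin{proof}
Put $f=\tau(z)$, and start with $P=T^Q$ and $G=\{f\}$. Suppose that
$D(P,G)\equiv\varpi^n\{e\}\bmod\varpi^{n+1}$, with $n\geq1$. Choose $a,b$ as in
Corollary~\ref{cor:invert}(2), and replace $P$ and $G$ by
\begin{equation}\label{eq:step}
P+\varpi^n\{b\}\quad\text{and}\quad G+\varpi^n\{a\}.
\end{equation}
By \eqref{eq:first order}, the new value of $D$ vanishes modulo $\varpi^{n+1}$.
Repeating this step for $n=1,2,\dots$ produces a lifted pair in the limit.

Now let $(\varphi_1,\tau_1)$ and $(\varphi_2,\tau_2)$ be lifted pairs with
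$\varphi_1\equiv\varphi_2\bmod\varpi^n$; this holds for $n=1$. By
Lemma~\ref{lem:unique} we also have $\tau_1\equiv\tau_2\bmod\varpi^n$. Write
$$\varphi_2(T)\equiv\varphi_1(T)+\varpi^n\{b\},\qquad
\tau_2(T)\equiv\tau_1(T)+\varpi^n\{a\}\bmod\varpi^{n+1}.$$
Then \eqref{eq:first order} gives $\Theta(b)=a^Q$. By
Corollary~\ref{cor:invert}(1), $b=x^Q$ for some $x\in F$. Let $\iota$ be the lift of
the identity with $\iota(T)=T+\varpi^n\{x\}$. Applying \eqref{eq:first order} with
$g=1$, we find
$$\varphi_1\iota(T)-\iota\varphi_1(T)\equiv\varpi^n\{b\}\bmod\varpi^{n+1}.$$
Hence $\iota^{-1}\varphi_1\iota\equiv\varphi_2\bmod\varpi^{n+1}$. Replace the first
pair by its conjugate under $\iota$, and continue. The product of the successive
$\iota$ converges and conjugates $\varphi_1$ to $\varphi_2$. By
Lemma~\ref{lem:unique} it also conjugates $\tau_1$ to $\tau_2$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:lift}}
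Let $\tau$ be a slow element of an abelian normal subgroup $N$ of $\Gamma$, and let
$(\varphi,\tilde\tau)$ be any lifted pair for $\tau$. Call $g\in\Gamma$ {\it good}\/
if it has a lift which commutes with $\varphi$.

We claim that if $g\tau g^{-1}$ is good, then so is $g$. Let $g_1$ be any lift of
$g$. Then $(g_1\varphi g_1^{-1},g_1\tilde\tau g_1^{-1})$ is a lifted pair for the
slow automorphism $g\tau g^{-1}$. By assumption, there is also a lifted pair for
$g\tau g^{-1}$ whose Frobenius lift is $\varphi$. Proposition~\ref{prop:pair} gives
a lift $\iota$ of the identity with $\iota g_1\varphi g_1^{-1}\iota^{-1}=\varphi$.
Then $\iota g_1$ is a lift of $g$ commuting with $\varphi$, which proves the claim.

Since $\tau$ is good and $N$ is abelian, the claim shows that every element of $N$
is good. Since $N$ is normal, it then shows that every element of $\Gamma$ is good.
By Lemma~\ref{lem:unique} the lifts commuting with $\varphi$ are unique, so they
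define an action of $\Gamma$.

Given two lifts of $\Gamma$, Proposition~\ref{prop:pair} provides a lift of the
identity which conjugates one Frobenius to the other. By Lemma~\ref{lem:unique} it
is unique, and it conjugates one action of $\Gamma$ to the other. \qed

\begin{remark}
Write $g(T)=\sum_{n\geq0}\varpi^n\{a_n\}$, and let $G_n$ be the sum of the first $n$
terms. For $n\geq1$, formula \eqref{eq:first order} gives
\begin{equation}\label{eq:digits}
\varpi^n\{a_n^Q\}\equiv-D\big(\varphi(T),G_n\big)\bmod\varpi^{n+1}.
\end{equation}
Substitution is continuous, and $x\mapsto x^Q$ is a homeomorphism of $F$ onto $F^Q$.
By induction, each $a_n$ is a continuous function of $a_0=g(z)$, and hence so is
$g(T)$.
\end{remark}

\section{Overconvergence of the Lifts}\label{sec:oc}

\noindent
We keep the notation of the proof of Theorem~\ref{thm:lift}, and let $c$ be the
constant which Corollary~\ref{cor:invert} attaches to $\tau$. Put
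$$s:=2c,\qquad v:=v_s,\qquad V:=v_{Qs}.$$
If $x=\sum\varpi^n\{x_n\}$, then $v(x)=\inf_n(sn+\ord x_n)$, and similarly for $V$.
Both functions satisfy the ultrametric inequality and the inequality
$v(xy)\geq v(x)+v(y)$. Lower bounds for them are preserved under limits. Moreover
$V\geq v$, and
\begin{equation}\label{eq:gain}
V(x)\geq v(x)+s\qquad\text{for $x\in\varpi A$.}
\end{equation}

\subsection*{Estimates for substitution}
Let $Y_0\in T^d\,\cO[[T]]^\times$ with $d\geq1$. Say that $Y$ is {\it close}\/ to
$Y_0$ if $Y\equiv Y_0\bmod\varpi$ and $V(Y-Y_0)\geq d$. If $Y$ and $Z$ are close to
$Y_0$, then for all $j\in\Z$,
$$V(Y^j)\geq dj,\qquad V(Y^j-Z^j)\geq d(j-1)+V(Y-Z).$$
Summing over $j$, we obtain for all $x\in A$:
\begin{align}
V\big(x(Y)\big)&\geq Qv(x),&
V\big(x(Y)-x(Z)\big)&\geq Qv(x)+V(Y-Z)-Q&&(d=Q),\label{eq:subQ}\\
V\big(x(Y)\big)&\geq V(x),&
V\big(x(Y)-x(Z)\big)&\geq V(x)+V(Y-Z)-1&&(d=1).\label{eq:sub1}
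\end{align}

\begin{prop}\label{prop:oc}
The lift of $\Gamma$ in Theorem~\ref{thm:lift} can be chosen so that
$V(\varphi(T))\geq Q$, and $v(g(T))\geq1$ for all $g\in\Gamma$.
\end{prop}
\begin{proof}
Put $G_0:=\{\tau(z)\}$. We show that at each stage of the construction in
Proposition~\ref{prop:pair},
\begin{equation}\label{eq:inv}
V(P-T^Q)\geq Q+c,\qquad Qv(G-G_0)\geq Q+c,\qquad V\big(D(P,G)\big)\geq Q+2c.
\end{equation}
At the start we have $D(T^Q,G_0)\in\varpi\cO[[T]]$ and $Qs\geq Q+2c$, so
\eqref{eq:inv} holds.

Assume \eqref{eq:inv} before the step \eqref{eq:step}, and put
$\alpha:=\varpi^n\{a\}$ and $\beta:=\varpi^n\{b\}$. We may suppose that $e\neq0$.
The third inequality gives $Qsn+\ord e\geq Q+2c$. So Corollary~\ref{cor:invert}(2)
yields
$$V(\beta)\geq Q+c,\qquad Qv(\alpha)\geq Q+c,$$
and the first two inequalities persist. By \eqref{eq:gain}, both $V(\alpha)$ and
$V(G-G_0)$ are at least $1+s$. Thus $P$ and $P+\beta$ are close to $T^Q$, while $G$
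and $G+\alpha$ are close to $G_0$. Now
$$D(P+\beta,G+\alpha)=D(P,G)+\Lambda+R_1+R_2-R_3-R_4,$$
where
\begin{align*}
\Lambda&:=(G_0^\varphi)'(T^Q)\,\beta+\alpha^\varphi(T^Q)-\beta(G_0),\\
R_1&:=G^\varphi(P+\beta)-G^\varphi(P)-(G_0^\varphi)'(T^Q)\,\beta,\\
R_2&:=\alpha^\varphi(P+\beta)-\alpha^\varphi(T^Q),\\
R_3&:=P(G+\alpha)-P(G),\\
R_4&:=\beta(G+\alpha)-\beta(G_0).
\end{align*}
We check that $V\geq Q+2c$ on each of these five terms.

The element $\Lambda/\varpi^n$ lies in $T^{\ord e-c}\cO[[T]]$ and reduces to $-e$.
Since $Qs\geq c$, it follows that $V(\Lambda)\geq Qsn+\ord e\geq Q+2c$.

For $R_1$, split $G$ into $G_0$ and $G-G_0$. By \eqref{eq:subQ}, the contribution of
$G-G_0$ has $V\geq Qv(G-G_0)+V(\beta)-Q\geq Q+2c$. The contribution of $G_0$ is an
$\cO$-linear combination of the elements
$$(P+\beta)^j-P^j-jT^{Q(j-1)}\beta
=\beta\sum_{l=0}^{j-1}\big((P+\beta)^lP^{j-1-l}-T^{Q(j-1)}\big)\qquad(j\geq1),$$
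and these have $V\geq(Q+c)+Q(j-1)+c$.

Finally, \eqref{eq:subQ} gives $V(R_2)\geq Qv(\alpha)+c\geq Q+2c$, and\eqref{eq:sub1} gives $V(R_3)\geq Q+s$ and $V(R_4)\geq Q+c+s$. This proves
\eqref{eq:inv}. In the limit, $P=\varphi(T)$ is close to $T^Q$.

Use this lifted pair in the proof of Theorem~\ref{thm:lift}. Let $g\in\Gamma$, with
$a_n$ and $G_n$ as in \eqref{eq:digits}. We have $v(G_1)=1$. If $v(G_n)\geq1$, then
$G_n$ is close to $G_1$, and $V(D(P,G_n))\geq Q$ by \eqref{eq:subQ} and
\eqref{eq:sub1}. Then \eqref{eq:digits} gives $Qsn+Q\ord a_n\geq Q$, and hence
$v(G_{n+1})\geq1$. Therefore $v(g(T))\geq1$.
\end{proof}

\section{Lifts of the Field of Norms}\label{sec:proof}

\noindent
We now return to the extension $K_\infty/K$ of Section~\ref{sec:question} and to its
Galois group $\Gamma$.

\subsection*{Proof of Theorems~\ref{thm:main} and~\ref{thm:oc}}
Assume condition (1) of Theorem~\ref{thm:main}. By Lemma~\ref{lem:slow exists},
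Theorem~\ref{thm:lift} applies to $\Gamma$. This gives (2) and the uniqueness
statement, and continuity follows from the remark at the end of
Section~\ref{sec:lifting}. Proposition~\ref{prop:oc} gives Theorem~\ref{thm:oc}. The
implications (2)$\Rightarrow$(3)$\Rightarrow$(4) are clear.

It remains to deduce (1) from (4). Let $w$ and $r$ be as in Section~\ref{sec:itlog},
and let $w_0$ be the leading coefficient of $w$. For an integer $m>r$, sending $g$
to the coefficient of $z^{m+1}$ in $g(z)$ embeds the finite group
$\Gamma_m/\Gamma_{m+1}$ into the additive group of $k$. Let $p^{d(m)}$ be its order,
and put $\mu(m):=pm+r$. By Proposition~\ref{prop:itlog}, the $p$th power map takes
an element of $\Gamma_m$ with coefficient $a\neq0$ to an element of
$\Gamma_{\mu(m)}$ with coefficient $a^p/w_0$. Consequently
$$d\big(\mu(m)\big)\geq d(m)\qquad\text{for all $m>r$.}$$

Since $\Gamma$ is infinite, there is a least $m_0>r$ with $d(m_0)>0$. Let $S$ be its
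forward orbit under $\mu$. As $\mu^n(m)\leq p^n(m+r)$, the forward orbit of any
$m>r$ has at least $\log_px-O(1)$ elements below $x$. Suppose that $d(m)\geq2$ for
some $m\in S$, or that $d(m)\geq1$ for some $m>r$ outside $S$. In the second case
the forward orbit of $m$ is disjoint from $S$, because $\mu$ is injective and $m_0$
is minimal. In both cases $[\Gamma:\Gamma_x]$ is bounded below by a positive
multiple of $x^2$, which contradicts \eqref{eq:apf}.

So $d=1$ on $S$, and $d=0$ at all other integers greater than $r$. Choose
$g\in\Gamma$ with $i(g)=m_0$. Then for each $n$, the element $g^{p^n}$ generates the
group $\Gamma_{\mu^n(m_0)}/\Gamma_{\mu^{n+1}(m_0)}$ of order $p$. Hence $g$
topologically generates the open subgroup $\Gamma_{m_0}$, which is therefore
isomorphic to $\Z_p$. \qed

\subsection*{Galois representations}
Once a lift is available, Fontaine's construction applies; in Berger's setting this
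is \cite[Theorem~A]{Berger}. We therefore obtain:

\begin{cor}
Let $K$ and $E$ be finite extensions of $\Q_p$ with the same residue field, and let
$K_\infty/K$ be a totally ramified $p$-adic Lie extension of dimension one, with
Galois group $\Gamma$. Then the category of $\cO_E$-linear representations of
$\operatorname{Gal}(\overline K/K)$ is equivalent to the category of \'etale
$(\varphi,\Gamma)$-modules over $A$.
\end{cor}

Here $\Gamma$ need not be abelian. For $p$ odd, the anticyclotomic $\Z_p$-extension
of a ramified quadratic extension of $\Q_p$ is totally ramified and Galois over
$\Q_p$, with dihedral group. By Theorem~\ref{thm:oc}, the conclusion of
\cite[Theorem~B]{Berger} that $\Gamma$ is abelian thus fails if ``power series'' is
weakened to ``overconvergent'' in its hypothesis.

\subsection*{The anticyclotomic extension}
Let $K=\Q_{p^2}$, and let $K_\infty$ be the abelian extension of $K$ which
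corresponds to $\Q_p^\times\subseteq K^\times$ under class field theory. It is
totally ramified with group $\cO_K^\times/\Z_p^\times$, so Theorems~\ref{thm:main}
and~\ref{thm:oc} apply to it. In view of the assertion in \cite{Poyeton2} mentioned
in the introduction, we sketch a second source for an overconvergent lift in this
case. The sketch is meant only as a check, and nothing above depends on it.

The group $\cO_K^\times/\Z_p^\times$ acts on the deformation ring $\cO_K[[T]]$ of a
formal group of height two. The quasi-canonical liftings of Gross \cite{Gross}
generate $K_\infty$. At these points $T$ specializes to uniformizers, which the
Galois group permutes through the action just described. Dividing twice by the
canonical subgroup gives a lift of the $p^2$-power map to $A$. This lift commutes
with the action, and it is overconvergent by \cite[Chapter~3]{Katz2}.

\end{document}
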